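\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm, amsmath, amssymb, tikz, hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newcommand{\ipc}{\mathsf{IPC}}
\newcommand{\sfour}{\mathsf{S4}}
\newcommand{\Grz}{\mathsf{Grz}}
\newcommand{\mipc}{\mathsf{MIPC}}
\newcommand{\ms}{\mathsf{MS4}}
\newcommand{\mgrz}{\mathsf{MGrz}}
\newcommand{\mpipc}{\mathsf{M^+IPC}}
\newcommand{\mpgrz}{\mathsf{M^+Grz}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\Alg}{\mathsf{Alg}}
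\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\bbox}{\blacksquare}

\begin{document}

\title[There is no monadic Blok--Esakia isomorphism]{There is no Blok--Esakia isomorphism\\ in the monadic setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03B45; 03B55; 06D20; 06E25; 08B15}
\keywords{Intuitionistic modal logic; modal companion; Blok--Esakia Theorem; monadic Heyting algebra; lattice of varieties}

\begin{abstract}
Bezhanishvili and Carai showed that the Blok--Esakia map $\sigma$, from the lattice of extensions of the monadic intuitionistic logic $\mipc$ to that of the monadic Grzegorczyk logic $\mgrz$, is not onto. We prove that there is no isomorphism at all between these lattices: they are not even elementarily equivalent. We also prove that continuum many extensions of $\mipc$ have no modal companion, that $\sigma$ is not one-to-one and does not preserve infinite meets, and that it is still not onto once both logics are amended with the monadic Casari formula.
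\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A well-known theorem of Blok \cite{Blo76} and Esakia \cite{Esa76} identifies the lattice of extensions of the intuitionistic propositional calculus $\ipc$ with the lattice of normal extensions of the Grzegorczyk logic $\Grz$. The identification comes from the G\"odel translation $(-)^t$ of $\ipc$ into $\sfour$ (see, e.g., \cite[Sec.~9.6]{CZ97}).

The ingredients of this theorem are all available for the monadic (that is, one-variable) fragments of the corresponding predicate logics. Fischer Servi \cite{FS77} showed how to translate the monadic intuitionistic calculus $\mipc$ into the monadic version $\ms$ of $\sfour$, and Esakia \cite{Esa88} introduced the monadic Grzegorczyk logic $\mgrz$. Write $\Lambda(\LL)$ for the lattice of normal extensions of a logic $\LL$. For $\LL\in\Lambda(\mipc)$ and $\M\in\Lambda(\ms)$, put
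\[
\tau\LL=\ms+\{\varphi^t:\varphi\in\LL\},\qquad \sigma\LL=\mgrz\vee\tau\LL,\qquad \rho\M=\{\varphi:\varphi^t\in\M\}.
\]
When $\rho\M=\LL$, the logic $\M$ is a \emph{modal companion} of $\LL$.

Bezhanishvili and Carai \cite{BC25a} proved that $\sigma\colon\Lambda(\mipc)\to\Lambda(\mgrz)$ is not onto. They closed with four questions. Are the two lattices isomorphic by some other map? (They expected not.) Is every monadic Heyting algebra the algebra of open elements of an $\ms$-algebra? Does every extension of $\mipc$ have a modal companion? Are $\tau$ and $\sigma$ complete lattice homomorphisms?

In later work \cite{BC24} they showed that $\mipc$ lacks a greatest modal companion, and that every Kripke complete extension of $\mipc$ has a modal companion; the general case is still listed as open in \cite{BC25b}. The latter paper studies the amended calculi $\mpipc$ and $\mpgrz$, obtained by adding the monadic Casari formula and its translation. These have equivalent categories of finite frames, so the finite counterexample of \cite{BC25a} has no analogue for them, and $\mpgrz$ turns out to be the greatest modal companion of $\mpipc$.

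We answer all four questions in the negative, and show that the amendment does not restore the Blok--Esakia Theorem. More precisely, we prove:
\begin{enumerate}
\item $\Lambda(\mipc)$ and $\Lambda(\mgrz)$ are not elementarily equivalent, and so not isomorphic. This remains true if either one of the two logics is replaced by any of its extensions (Theorem~\ref{thm:main}).
\item There are continuum many extensions of $\mipc$ that have no modal companion and share the same $\sigma$-image. There is also a monadic Heyting algebra that is not the algebra of open elements of any $\ms$-algebra (Theorem~\ref{thm:companions}).
\item Neither $\tau$ nor $\sigma$ preserves countable meets, and $\sigma\colon\Lambda(\mpipc)\to\Lambda(\mpgrz)$ is not onto (Theorem~\ref{thm:amended}).
\end{enumerate}

The proof of (1) starts from the pair of finite frames found in \cite{BC25a}. What is new is that the number of points of a finite rooted frame can be read off from the position of its logic in either lattice, so that a counting argument excludes all isomorphisms at once. The proofs of (2) and (3) use a family of frames whose infinite members have no counterpart in \cite{BC25a}.

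Section~\ref{sec:prelim} collects the background on $\mipc$ and $\ms$, and Section~\ref{sec:lattices} compares the two lattices. In Section~\ref{sec:towers} we introduce the frames just mentioned and show how to transfer information from them to $\ms$-algebras. This is applied to modal companions in Section~\ref{sec:companions}, and to infinite meets and the amended calculi in Section~\ref{sec:amended}.

\section{\texorpdfstring{$\mipc$ and $\ms$}{MIPC and MS4}}\label{sec:prelim}

We present the logics through their algebras. For axiomatizations and further details see \cite[Secs.~2--5]{BC25a}.

\begin{definition}
\hfill\begin{enumerate}
\item A \emph{monadic Heyting algebra} is a triple $\A=(H,\forall,\exists)$, where $H$ is a Heyting algebra and $\forall$, $\exists$ are the right and left adjoints of the inclusion of a Heyting subalgebra $H_0$ into $H$.
\item An \emph{$\ms$-algebra} is a triple $\B=(B,\Box,\forall)$, where $(B,\Box)$ is an $\sfour$-algebra, $(B,\forall)$ is an $\mathsf{S5}$-algebra, and $\Box\forall b\le\forall\Box b$ for all $b\in B$. It is an \emph{$\mgrz$-algebra} if it validates $\Box(\Box(p\to\Box p)\to p)\to p$.
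\end{enumerate}
\end{definition}

These three classes are congruence-distributive varieties, and their logics are $\mipc$, $\ms$, and $\mgrz$. An \emph{extension} of one of these logics is always assumed to be closed under modus ponens, substitution, and necessitation. For each extension $\LL$, the maps $\Alg$ and $\Log$ are mutually inverse dual isomorphisms between $\Lambda(\LL)$ and the lattice $\Lambda(\Alg(\LL))$ of subvarieties of $\Alg(\LL)$.

\begin{notation}
We write $-$ for boolean complement and reserve $\neg$ for Heyting negation. In an $\ms$-algebra, $\Diamond b=-\Box(-b)$, $\exists b=-\forall(-b)$, and $\bbox b=\Box\forall b$. The set of fixpoints of $\forall$ is denoted by $B_0$.
\end{notation}

The set $B_0$ is a subalgebra of $(B,\Box)$ containing all values of $\forall$, $\exists$, and $\bbox$. We have $\bbox\Box b=\bbox b$, and
\begin{equation}\label{eq:frob}
\exists(b\wedge c)=\exists b\wedge c\qquad\text{for } b\in B \text{ and } c\in B_0.
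\end{equation}
An element $b$ is \emph{open} if $\Box b=b$. The open elements form a monadic Heyting algebra $\Op(\B)$, with implication $a\to b=\Box(-a\vee b)$ and quantifiers $\bbox$ and $\exists$. For open $a_j,b_j$ we have
\begin{equation}\label{eq:cnf}
\Box\bigwedge_{j=1}^n(-a_j\vee b_j)=\bigwedge_{j=1}^n(a_j\to b_j).
\end{equation}
The translation $\varphi^t$ replaces each letter $p$ of $\varphi$ by $\Box p$, and each connective by the term that defines it in $\Op(\B)$. Thus, the value of $\varphi^t$ at $b_1,\dots,b_n$ in $\B$ is the value of $\varphi$ at $\Box b_1,\dots,\Box b_n$ in $\Op(\B)$. In particular, $\B\vDash\tau\LL$ iff $\Op(\B)\vDash\LL$.

Congruences of a monadic Heyting algebra correspond to filters closed under $\forall$, and hence to filters of $H_0$. Therefore, it is subdirectly irreducible (s.i.\ for short) iff $H_0$ has a second largest element. Congruences of an $\ms$-algebra correspond to filters closed under $\bbox$. We need the following from \cite[Cor.~5.7, Lem.~5.8, Prop.~5.9, Prop.~4.3, and Thm.~6.3]{BC25a}.

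\begin{theorem}\label{thm:known}
Let $\B$ and $\B'$ be $\ms$-algebras.
\begin{enumerate}
\item $\B$ is s.i.\ iff $\Op(\B)$ is s.i.
\item $\Op(\B/G)\cong\Op(\B)/(G\cap\Op(\B))$ for each filter $G$ closed under $\bbox$.
\item If $\B'\in\HS(\B)$, then $\Op(\B')\in\HS(\Op(\B))$.
\item $\tau$ and $\sigma$ are lattice homomorphisms, and $\tau\LL\subseteq\M$ iff $\LL\subseteq\rho\M$.
\end{enumerate}
\end{theorem}

For both kinds of algebras, a finite subalgebra of an s.i.\ algebra is s.i., since join-irreducibility of $1$ in $H_0$ passes to subalgebras.

We use J\'onsson's Lemma (see, e.g., \cite[Sec.~IV.6]{BS81}) in the following forms. Each s.i.\ member of the variety $\Var(\CC)$ generated by $\CC$ is a homomorphic image of a subalgebra of an ultrapower of $\CC$, and so lies in $\HS(\CC)$ if $\CC$ is finite. Each s.i.\ member of a join of two varieties lies in one of them.

\begin{definition}
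By a \emph{frame} we mean a triple $\F=(X,\le,E)$, where $\le$ is a partial order and $E$ is an equivalence relation on $X$, such that whenever $xEy$ and $y\le z$, there is $w$ with $x\le w$ and $wEz$. We write $xQy$ if $x\le w$ and $wEy$ for some $w$, and call $\F$ \emph{rooted} if $Q[x]=X$ for some $x$.
\end{definition}

The powerset of $X$ is an $\ms$-algebra $\F^+$, in which $\Diamond W=\down W$ and $\exists W=E[W]$. It is an $\mgrz$-algebra if $\le$ has no infinite ascending chains. We put $\Up(\F)=\Op(\F^+)$; its elements are the upsets of $(X,\le)$.

In a finite frame, $E=Q\cap Q^{-1}$ \cite[Lem.~3(b)]{Bez99}. Because of this, $\mipc$ and $\mgrz$ have the same finite frames (see \cite[Sec.~2]{BC24}). Combined with duality and the dual description of s.i.\ algebras \cite[Lem.~6.8]{BC25a}, this reads as follows.

\begin{theorem}\label{thm:finite duality}
Up to isomorphism, $\F\mapsto\Up(\F)$ is a bijection between finite rooted frames and finite s.i.\ monadic Heyting algebras, and $\F\mapsto\F^+$ is a bijection between finite rooted frames and finite s.i.\ $\mgrz$-algebras.
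\end{theorem}

\section{The lattices \texorpdfstring{$\Lambda(\mipc)$ and $\Lambda(\mgrz)$}{of extensions of MIPC and MGrz}}\label{sec:lattices}

In this section we prove our main result. Let $\PP$ be the set of finite rooted frames, with isomorphic frames identified, and let $|\F|$ be the number of points of $\F$. By Theorem~\ref{thm:finite duality}, $\PP$ carries an intuitionistic and a modal partial order:
\[
\GG\le_i\F\iff\Up(\GG)\in\HS(\Up(\F)),\qquad \GG\le_m\F\iff\GG^+\in\HS(\F^+).
\]
By Theorem~\ref{thm:known}(3), $\GG\le_m\F$ implies $\GG\le_i\F$. The failure of the converse is the key observation of \cite{BC25a}. Let $\K_1$ be the four-element boolean lattice and $\K_2$ the three-element chain. In each of them, let the top and one coatom form an $E$-class, and let the other $E$-classes be singletons.

\begin{lemma}[{\cite[Lem.~6.15]{BC25a}}]\label{lem:K}
$\K_2\le_i\K_1$, but $\K_2\not\le_m\K_1$.
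\end{lemma}

Although the two orders differ, they assign the same height to each frame. To see this, we adapt the reductions of finite posets that go back to de Jongh and Troelstra \cite{dJT66}.

\begin{lemma}\label{lem:rank}
Let $\F\in\PP$. In each of $(\PP,\le_i)$ and $(\PP,\le_m)$, the largest size of a chain with top $\F$ is $|\F|$.
\end{lemma}

\begin{proof}
If $\GG\le_i\F$, then by duality for finite Heyting algebras, the poset of $\GG$ is a p-morphic image of an upset of $\F$. So $|\GG|\le|\F|$. If equality holds, then the two posets are isomorphic, so $\Up(\GG)$ and $\Up(\F)$ have the same size. Since the former is in $\HS$ of the latter, they are isomorphic, and $\GG=\F$. Thus, in either order, a chain with top $\F$ has at most $|\F|$ elements.

It remains to find, for $\F=(X,\le,E)$ with $|\F|\ge2$, some $\GG\le_m\F$ with $|\GG|=|\F|-1$. If $E$ is the identity, let $Z=X$. Otherwise, note that $Q$ partially orders the $E$-classes because $E=Q\cap Q^{-1}$, and let $Z$ be maximal among the classes with more than one point. In both cases, $\up z\setminus Z$ is the same for all $z\in Z$. Indeed, if $z\in Z$ and $z\le w\notin Z$, then $E[w]=\{w\}$, so by the definition of a frame every point of $Z$ is below $w$.

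If $Z$ has two distinct maximal points, call them $x$ and $y$. If not, let $x$ be the greatest point of $Z$ and $y$ a maximal point of $Z\setminus\{x\}$. Then
\[
\up x\setminus\{x,y\}=\up y\setminus\{x,y\}.
\]
Hence, the boolean algebra of those subsets of $X$ that contain both or neither of $x,y$ is closed under $\Diamond$. It is closed under $\exists$ because $xEy$ or $E$ is the identity. So it is a subalgebra of $\F^+$ with $|\F|-1$ atoms. Being s.i., it is isomorphic to $\GG^+$ for some $\GG\in\PP$.
\end{proof}

We next make sure that infinite s.i.\ algebras do not occur near the bottom of the lattices of varieties. The \emph{depth} of a Heyting algebra is the supremum of the sizes of finite chains of its prime filters, and the depth of an $\sfour$-algebra is that of its Heyting algebra of open elements. We use three standard facts.
\begin{enumerate}[(a)]
\item Heyting algebras and $\sfour$-algebras of finite depth are locally finite (see, e.g., \cite[Sec.~12.4]{CZ97}).
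\item A Heyting algebra of infinite depth has arbitrarily large finite chains as subalgebras. Indeed, it refutes all the bounded depth formulas, so for each $n$ it has elements $c_0=0$ and $c_{j+1}=a_j\vee(a_j\to c_j)$ with $c_n\ne1$. Since $c_{j+1}\to c_j=c_j$, we get a subalgebra $c_0<\dots<c_n<1$.
\item In an $\sfour$-algebra, the boolean subalgebra generated by a Heyting subalgebra of the open elements is closed under $\Box$. This follows from \eqref{eq:cnf}.
\end{enumerate}
Together they show that every infinite Heyting algebra or $\sfour$-algebra has arbitrarily large finite subalgebras. The Heyting half of the next lemma is closely related to the description of finite and critical varieties in \cite{Bez00}. We give a direct proof of both halves.

\begin{lemma}\label{lem:infinite}
If $\CC$ is an infinite s.i.\ monadic Heyting algebra or $\mgrz$-algebra, then $\Var(\CC)$ contains arbitrarily large finite s.i.\ algebras.
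\end{lemma}

\begin{proof}
It suffices to find arbitrarily large finite subalgebras of an s.i.\ quotient of $\CC$. Let $C$ be the reduct of $\CC$ without the quantifiers, and $C_0$ its subalgebra of fixpoints of $\forall$. Let $H$ be $C$ in the Heyting case and the Heyting algebra of open elements of $C$ in the modal case, so that $H_0=H\cap C_0$.

If $C_0$ is infinite, then it has arbitrarily large finite subalgebras, and these are closed under the quantifiers. If $C_0$ is finite and $H$ has finite depth, then by (a) there are arbitrarily large finite subalgebras of $C$ containing $C_0$, and these too are closed under the quantifiers.

Suppose that $C_0$ is finite and $H$ has infinite depth. For each prime filter $x$ of $H$, the least element of $x\cap H_0$ is join-irreducible in $H_0$. Since $H_0$ is finite, there is a join-irreducible $v$ of $H_0$ such that the prime filters $x$ with $\min(x\cap H_0)=v$ form arbitrarily long finite chains. Factoring $\CC$ by the filter generated by $v$, and using Theorem~\ref{thm:known}(2) in the modal case, we may assume that $v=1$. Then $H_0$ has a second largest element $u$, so $\CC$ is still s.i., and there are arbitrarily long finite chains of prime filters of $H$ omitting $u$.

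The interval $[u,1]$ of $H$ is a Heyting algebra under the implication of $H$, and its prime filters correspond to those of $H$ that omit $u$. By (b), it has arbitrarily large finite chains $K$ as subalgebras. If $u\ne0$, then $\neg u\in H_0\setminus\{1\}$, so $\neg u\le u$, and hence $\neg u=0$. Therefore, whether or not $u=0$, the set $K\cup\{0\}$ is a Heyting subalgebra of $H$. In the Heyting case the quantifiers map $K$ into $H_0\cap[u,1]=\{u,1\}$, so $K\cup\{0\}$ is a subalgebra of $\CC$.

In the modal case, let $D$ be the boolean subalgebra generated by $K$. It is finite, and closed under $\Box$ by (c). As a finite $\Grz$-algebra, $C_0$ is the powerset of a poset, so it is generated as a boolean algebra by $H_0$. Each element of $H_0\setminus\{1\}$ is disjoint from $-u$, and hence $-u$ is an atom of $C_0$. Each atom of $D$ is either equal to $u$ or below $-u$, so $\exists$ sends it to $u$ or $-u$. Thus, $D$ is a subalgebra of $\CC$.
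\end{proof}

\begin{definition}
For a bounded lattice $\Lambda$ and $n\ge1$, let $J_n(\Lambda)$ be the poset of those join-irreducible $a\in\Lambda$ for which every chain of join-irreducibles with top $a$ has at most $n$ elements. (The least element of $\Lambda$ does not count as join-irreducible.)
\end{definition}

Observe that $J_n(\Lambda)$ is defined in $\Lambda$ by a first-order formula depending only on $n$.

\begin{proposition}\label{prop:J}
Let $\LL\in\Lambda(\mipc)$, $\M\in\Lambda(\mgrz)$, and $n\ge1$.
\begin{enumerate}
\item $J_n(\Lambda(\Alg(\LL)))\cong(\{\F\in\PP:|\F|\le n,\ \Up(\F)\vDash\LL\},\le_i)$.
\item $J_n(\Lambda(\Alg(\M)))\cong(\{\F\in\PP:|\F|\le n,\ \F^+\vDash\M\},\le_m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1). Put $\mathbb V_\F=\Var(\Up(\F))$. By J\'onsson's Lemma, $\mathbb V_\F$ is join-irreducible, it has finitely many s.i.\ members up to isomorphism, and $\mathbb V_\GG\subseteq\mathbb V_\F$ iff $\GG\le_i\F$.

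Conversely, let $\mathbb V$ be a join-irreducible variety with only finitely many finite s.i.\ members up to isomorphism. By Lemma~\ref{lem:infinite}, it has no infinite s.i.\ members. So it is a finite join of varieties of the form $\mathbb V_\F$, and hence is one of them.

It follows that the join-irreducibles below $\mathbb V_\F$ are exactly the $\mathbb V_\GG$ with $\GG\le_i\F$. By Lemma~\ref{lem:rank}, $\mathbb V_\F\in J_n(\Lambda(\Alg(\LL)))$ iff $\Up(\F)\vDash\LL$ and $|\F|\le n$. Finally, let $\mathbb V$ be any member of $J_n(\Lambda(\Alg(\LL)))$. If $\Up(\F)\in\mathbb V$, then $|\F|\le n$ by Lemma~\ref{lem:rank}. There are finitely many such $\F$, so by the previous paragraph $\mathbb V$ is of the form $\mathbb V_\F$.

(2). Repeat the argument with $\F^+$ and $\le_m$ in place of $\Up(\F)$ and $\le_i$.
\end{proof}

We can now rule out every isomorphism between the two lattices.

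\begin{theorem}\label{thm:main}
The lattices $\Lambda(\mipc)$ and $\Lambda(\mgrz)$ are not isomorphic. More generally, for $\LL\in\Lambda(\mipc)$ and $\M\in\Lambda(\mgrz)$, the lattices $\Lambda(\LL)$ and $\Lambda(\M)$ are not elementarily equivalent in each of the following cases:
\begin{enumerate}
\item $\LL=\mipc$;
\item $\M=\mgrz$;
\item $\M=\sigma\LL$ and $\Up(\K_1)\vDash\LL$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the finite sets
\begin{align*}
P_\LL&=\{\F\in\PP:|\F|\le4,\ \Up(\F)\vDash\LL\},\\
P_\M&=\{\F\in\PP:|\F|\le4,\ \F^+\vDash\M\}.
\end{align*}
In each of the three cases, one of these sets includes the other and contains both $\K_1$ and $\K_2$.

Suppose that $\Lambda(\LL)$ and $\Lambda(\M)$ are elementarily equivalent. Then so are the dual lattices $\Lambda(\Alg(\LL))$ and $\Lambda(\Alg(\M))$, and hence so are the subposets that $J_4$ defines in them. By Proposition~\ref{prop:J}, $(P_\LL,\le_i)$ and $(P_\M,\le_m)$ are elementarily equivalent. Being finite, they are isomorphic. In particular, $P_\LL$ and $P_\M$ have the same size, so they are the same set $P$, and $\K_1,\K_2\in P$. By Lemma~\ref{lem:K}, the restriction of $\le_m$ to $P$ is a proper subset of the restriction of $\le_i$ to $P$. Thus, the two finite posets have different numbers of comparable pairs, a contradiction.
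\end{proof}

\section{Towers}\label{sec:towers}

The remaining results rest on one family of frames. Let $\mathbb N=\{1,2,\dots\}$.

\begin{definition}
For $S\subseteq\mathbb N$, let $\X_S$ have the points $t_0,t_1,t_2,t_3$, the points $a_n,b_n,c_n$ for $n\in\mathbb N$, and a point $r$. The $t_i$ are maximal, $r$ is the least point, and
\begin{align*}
\up a_n&=\{a_m:m\le n\}\cup\{t_0\},\\
\up b_n&=\{b_n\}\cup\{a_m:m<n\}\cup\{t_0,t_1\},\\
\up c_n&=\begin{cases}\{c_n,t_2\}\cup\up b_n&\text{if } n\in S,\\ \{c_n,t_3\}\cup\up b_n&\text{if } n\notin S.\end{cases}
\end{align*}
The $E$-classes are called \emph{levels}: level $0$ is $\{t_0,t_1,t_2,t_3\}$, level $n$ is $\{a_n,b_n,c_n\}$, and level $\omega$ is $\{r\}$ (see Figure~\ref{fig:tower}).

Let $\Y_\omega$ be obtained from $\X_S$ by deleting all the $c_n$. For $k\in\mathbb N$, let $\Y_k$ be obtained from $\Y_\omega$ by deleting $b_k$ and all levels $n$ with $k<n<\omega$. We call $\X_S$, $\Y_\omega$, and $\Y_k$ \emph{towers}.
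\end{definition}

\begin{figure}[ht]
\begin{tikzpicture}[>=latex,yscale=1.15]
\node (t0) at (0,0) {$t_0$};
\node at (1.35,0) {$t_1$};
\node at (2.65,0) {$t_2$};
\node at (4,0) {$t_3$};
\foreach \n in {1,2,3}{
\node (a\n) at (0,-\n) {$a_{\n}$};
\node (b\n) at (2,-\n) {$b_{\n}$};
\node (c\n) at (4,-\n) {$c_{\n}$};
\draw[->] (c\n) -- (b\n);
}
\foreach \n in {0,1,2,3}{
\draw[red,rounded corners] (-0.5,-\n-0.27) rectangle (4.5,-\n+0.27);
}
\draw[->] (a1) -- (t0);
\draw[->] (a2) -- (a1);
\draw[->] (a3) -- (a2);
\draw[->] (b1) -- (t0);
\draw[->] (b2) -- (a1);
\draw[->] (b3) -- (a2);
\node at (2,-3.6) {$\vdots$};
\node[draw=red,rounded corners] at (2,-4.3) {$r$};
\end{tikzpicture}
\caption{The tower $\X_S$ and its levels. The arrows into $t_1,t_2,t_3$ and out of $r$ are omitted.}\label{fig:tower}
\end{figure}

In a tower, a point of level $n$ is below some point of level $m$ iff $m\le n$. So towers are frames. They have no infinite ascending chains, since $\up x$ is finite for $x\ne r$.

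\begin{notation}
For a tower $\X$ with underlying set $X$, let $X_{<n}$ be the union of the levels $m<n$. Put $g_i=X\setminus\down t_i$ and $\bar g=(g_0,g_1,g_2,g_3)$.
\end{notation}

Note that $g_0\cup g_1\cup g_2\cup g_3=X\setminus\{r\}$ is the second largest element of $\Up(\X)$. We detect $\bar g$ by a version of the familiar formula bounding the number of maximal points. With $i,j$ ranging over $\{0,1,2,3\}$, let
\[
q_i=p_i\wedge\bigwedge_{j\ne i}\neg p_j\qquad\text{and}\qquad\psi=\neg q_0\vee\neg q_1\vee\neg q_2\vee\neg q_3.
\]

\begin{lemma}\label{lem:psi}
Let $\X$ be a tower and $\bar U=(U_0,\dots,U_3)$ a tuple of its upsets.
\begin{enumerate}
\item If $U_i=\{t_i\}$ for each $i$, then $\neg q_i(\bar U)=g_i$, and so $\psi(\bar U)\ne X$.
\item If $\psi(\bar U)\ne X$, then $(\neg q_i(\bar U))_{i\le3}$ is a permutation of $\bar g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). In this case $q_i(\bar U)=\{t_i\}$.

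(2). The four upsets $q_i(\bar U)$ are pairwise disjoint, and they are nonempty because $\psi(\bar U)\ne X$. Every nonempty upset meets $\{t_0,\dots,t_3\}$. So there is a permutation $\pi$ such that $q_i(\bar U)$ meets this set exactly in $t_{\pi(i)}$. Then $\down q_i(\bar U)=\down t_{\pi(i)}$, that is, $\neg q_i(\bar U)=g_{\pi(i)}$.
\end{proof}

\begin{lemma}\label{lem:universal}
Let $\X$ be a tower and $\A$ a subalgebra of $\Up(\X)$ containing $g_0,\dots,g_3$. Suppose that $\CC\in\Var(\A)$ is s.i.\ and $\psi(\bar y)\ne1$ for a tuple $\bar y$ in $\CC$. Then there is a permutation $\bar h$ of $(\neg q_i(\bar y))_{i\le3}$ such that every universal sentence true in $(\A,\bar g)$ is true in $(\CC,\bar h)$.
\end{lemma}

\begin{proof}
By J\'onsson's Lemma, there are an ultrapower $\A'$ of $\A$, a subalgebra $\D$ of $\A'$, and an onto homomorphism $f\colon\D\to\CC$. We view $\A$ as an elementary subalgebra of $\A'$. Choose $\bar w$ in $\D$ with $f(\bar w)=\bar y$. Then $\psi(\bar w)\ne1$. Lemma~\ref{lem:psi}(2) gives a first-order property of $(\A,\bar g)$, so $(\neg q_i(\bar w))_{i\le3}$ is a permutation of $\bar g$. Therefore, each $g_i$ is in $\D$, and $\psi(\bar w)=g_0\vee\dots\vee g_3$ is the second largest element of $\A'$. Since $f(\psi(\bar w))\ne1$, we get $f^{-1}(1)=\{1\}$, so $f$ is an isomorphism. Put $h_i=f(g_i)$. Then $(\CC,\bar h)$ embeds into an elementary extension of $(\A,\bar g)$, and the result follows.
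\end{proof}

When $\CC=\Op(\B)$, it is convenient to write such sentences in the language of $\B$. This is possible as long as $\exists$ is applied only to open elements.

\begin{definition}
A term in the language of $\ms$-algebras is \emph{tame} if it is built from variables using the boolean operations and the operations $\Box$, $\bbox$, and $\exists\Box$. A \emph{tame condition} is a boolean combination of equations between tame terms.
\end{definition}

In particular, tame terms are closed under $\Diamond$, and inequalities between tame terms are tame conditions.

\begin{lemma}\label{lem:tame}
For each tame condition $\Phi(\bar x)$ there is a quantifier-free first-order formula $\Phi'(\bar x)$ in the language of monadic Heyting algebras such that, for every $\ms$-algebra $\B$ and tuple $\bar a$ of open elements, $\B\vDash\Phi(\bar a)$ iff $\Op(\B)\vDash\Phi'(\bar a)$.
\end{lemma}

\begin{proof}
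We show by induction that, on open arguments, each tame term agrees with a fixed boolean combination of monadic Heyting terms computed in $\Op(\B)$. Variables and boolean operations are clear. If $\theta$ is such a combination, write it in conjunctive normal form. By \eqref{eq:cnf}, $\Box\theta$ agrees with a single monadic Heyting term $\varphi$. Then $\bbox\theta=\bbox\Box\theta$ and $\exists\Box\theta$ agree with the monadic Heyting terms $\forall\varphi$ and $\exists\varphi$. This completes the induction. Finally, $\theta_1=\theta_2$ is equivalent to $\Box((-\theta_1\vee\theta_2)\wedge(-\theta_2\vee\theta_1))=1$, and hence to an equation $\varphi=1$.
\end{proof}

Lemmas~\ref{lem:universal} and~\ref{lem:tame}, together with Theorem~\ref{thm:known}(1), yield:

\begin{proposition}\label{prop:transfer}
Let $\X$ and $\A$ be as in Lemma~\ref{lem:universal}. Suppose that $\B$ is an s.i.\ $\ms$-algebra validating $\tau\Log(\A)$ and that $\psi(\bar y)\ne1$ for a tuple $\bar y$ in $\Op(\B)$. Then there is a permutation $\bar h$ of $(\neg q_i(\bar y))_{i\le3}$ such that, for each tame condition $\Phi(z_0,\dots,z_3,x)$,
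\[
\X^+\vDash\Phi(\bar g,U)\text{ for all }U\in\A\quad\Longrightarrow\quad\B\vDash\Phi(\bar h,a)\text{ for all }a\in\Op(\B).
\]
\end{proposition}

We will use the following tame terms in the variables $\bar z=(z_0,\dots,z_3)$:
\begin{align*}
\beta&=-z_0\wedge-z_1\wedge z_2\wedge z_3, & u_1&=\exists\Box z_0,\\
\gamma&=-z_0\wedge-z_2\wedge z_3, & u_{n+1}&=\exists\Box(u_n\vee\beta),\\
\gamma'&=-z_0\wedge z_2\wedge-z_3.
\end{align*}

\begin{lemma}\label{lem:values}
Let $\X$ be a tower, and evaluate terms in $\X^+$ at $\bar z=\bar g$.
\begin{enumerate}
\item $\beta$ is the set of all points $b_n$ of $\X$. If $\X=\X_S$, then $\gamma=\{c_n:n\in S\}$ and $\gamma'=\{c_n:n\notin S\}$.
\item If $b_n\in X$, then $\exists\Box(X_{<n}\cup\beta)=X_{<n+1}$.
\item $u_n=X_{<n}$ for all $n\in\mathbb N$ if $\X=\X_S$, and for all $n\le k$ if $\X=\Y_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Since $-g_i=\down t_i$, it is enough to check which of the $t_i$ lie above each point.

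(2). We have $\up b_n\subseteq X_{<n}\cup\{b_n\}$, while $b_m\le a_n\notin X_{<n}\cup\beta$ for $m>n$. Thus, $\Box(X_{<n}\cup\beta)=X_{<n}\cup\{b_n\}$, and applying $\exists$ gives $X_{<n+1}$.

(3). Since $g_0=\{t_1,t_2,t_3\}$, we have $u_1=X_{<1}$. Now use (2) and induction.
\end{proof}

\section{Logics without modal companions}\label{sec:companions}

We now restrict the admissible upsets of $\X_S$. Finite-or-cofinite restrictions are a standard source of Kripke incompleteness (cf.\ the early examples of incomplete logics in \cite{Fin74,Tho74}), and by \cite[Prop.~3.11]{BC24} incompleteness is necessary for what we want.

\begin{definition}
Let $\A_S$ be the set of upsets $U$ of $\X_S$ such that $\{n:b_n\in U\}$ is a finite or cofinite subset of $\mathbb N$.
\end{definition}

\begin{lemma}\label{lem:AS}
$\A_S$ is an s.i.\ subalgebra of $\Up(\X_S)$ that contains $g_0,\dots,g_3$ and refutes $\psi$.
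\end{lemma}

\begin{proof}
The subsets $W$ of $\X_S$ for which $\{n:b_n\in W\}$ is finite or cofinite form a boolean algebra. This algebra is closed under $\down$. Indeed, if $W$ contains $t_0$, $t_1$, or some $a_m$, then $\down W$ contains almost all the $b_n$; and otherwise $b_n\in\down W$ iff $b_n\in W$. Since $U\to V$ is the complement of $\down(U\setminus V)$, it follows that $\A_S$ is a Heyting subalgebra. An upset that is a union of levels is finite or cofinite, so $\A_S$ is closed under the quantifiers. It contains each $\{t_i\}$, so by Lemma~\ref{lem:psi}(1) it contains each $g_i$ and refutes $\psi$. Finally, the complement of $\{r\}$ is its second largest fixpoint of $\forall$.
\end{proof}

In $\X_S^+$ we have $\beta\wedge\exists\gamma=\{b_n:n\in S\}$. If $S$ is infinite and coinfinite, no member of $\A_S$ meets $\beta$ in this set. The next proposition turns this into an obstruction for the whole variety generated by $\A_S$. The idea is to describe, by a tame term $\ell$, the first level at which a given element disagrees with $S$.

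\begin{proposition}\label{prop:key}
If $S$ is infinite and coinfinite, then $\psi^t\in\tau\Log(\A_S)$.
\end{proposition}

\begin{proof}
Consider the following tame terms in the variables $\bar z,x$:
\begin{align*}
d&=\beta\wedge-x, & e&=(\gamma\wedge-\Diamond d)\vee(\gamma'\wedge\Diamond d),\\
u&=\bbox(-e), & \ell&=\exists\Box(u\vee\beta)\wedge-u.
\end{align*}
We first show that the tame conditions
\begin{gather}
\ell\wedge\gamma=0\iff\ell\wedge d\ne0,\label{eq:one}\\
\ell\wedge\beta\wedge\Diamond(\beta\wedge-\ell)=0\label{eq:two}
\end{gather}
hold in $\X_S^+$ when $\bar z=\bar g$ and $x$ is any $U\in\A_S$. The set $T=\{m:b_m\notin U\}$ is finite or cofinite, so the symmetric difference $S\mathbin{\triangle}T$ is nonempty. Let $n$ be its least element. By Lemma~\ref{lem:values}(1), $d=\{b_m:m\in T\}$. Hence, $c_m\in\Diamond d$ iff $m\in T$, and so $e=\{c_m:m\in S\mathbin{\triangle}T\}$. Therefore, $u=X_{<n}$, and $\ell=\{a_n,b_n,c_n\}$ by Lemma~\ref{lem:values}(2). Now \eqref{eq:one} says that $n\notin S$ iff $n\in T$, which is true by the choice of $n$. Condition \eqref{eq:two} holds because the $b_m$ form an antichain.

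Suppose that $\psi^t\notin\tau\Log(\A_S)$. Then there is an s.i.\ $\ms$-algebra $\B$ validating $\tau\Log(\A_S)$ such that $\Op(\B)$ refutes $\psi$. By Proposition~\ref{prop:transfer}, there is a tuple $\bar h$ such that \eqref{eq:one} and \eqref{eq:two} hold in $\B$ for $\bar z=\bar h$ and every open $x$. From now on we evaluate all terms in $\B$, at $\bar z=\bar h$ and at the open element
\[
x=-\Diamond(\beta\wedge\exists\gamma).
\]
(This is not circular, as $\beta$ and $\gamma$ do not involve $x$.) Then
\[
d=\beta\wedge\Diamond(\beta\wedge\exists\gamma)\ge\beta\wedge\exists\gamma.
\]
Also, $u,\ell\in B_0$, and
\[
\ell\le\exists(u\vee\beta)\wedge-u=(u\vee\exists\beta)\wedge-u\le\exists\beta.
\]

If $\ell\wedge\gamma=0$, then $\exists\gamma\le-\ell$ because $-\ell\in B_0$. So, by \eqref{eq:two},
\[
\ell\wedge d\le\ell\wedge\beta\wedge\Diamond(\beta\wedge-\ell)=0.
\]
Conversely, if $\ell\wedge d=0$, then $\beta\wedge\ell\wedge\exists\gamma=0$. Since $\ell\wedge\exists\gamma\in B_0$, \eqref{eq:frob} gives
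\[
0=\exists(\beta\wedge\ell\wedge\exists\gamma)=\exists\beta\wedge\ell\wedge\exists\gamma=\ell\wedge\exists\gamma\ge\ell\wedge\gamma.
\]
Thus, $\ell\wedge\gamma=0$ iff $\ell\wedge d=0$, which contradicts \eqref{eq:one}.
\end{proof}

\begin{theorem}\label{thm:companions}
Let $\N=\mipc+\psi$. For each infinite and coinfinite $S\subseteq\mathbb N$, let $\N_S=\N\cap\Log(\A_S)$.
\begin{enumerate}
\item There is no $\ms$-algebra $\B$ with $\Op(\B)\cong\A_S$.
\item $\N_S\ne\N$, but $\tau\N_S=\tau\N$ and $\sigma\N_S=\sigma\N$. So neither $\tau$ nor $\sigma$ is one-to-one.
\item $\N_S$ has no modal companion. So $\rho\colon\Lambda(\ms)\to\Lambda(\mipc)$ is not onto.
\item There are continuum many distinct logics of the form $\N_S$.
\item Some finitely axiomatizable extension of $\mipc$ has no modal companion.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). Such a $\B$ would validate $\tau\Log(\A_S)$, and would refute $\psi^t$ by Lemma~\ref{lem:AS}. This contradicts Proposition~\ref{prop:key}.

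(2). By Lemma~\ref{lem:AS}, $\psi\notin\N_S$, so $\N_S\ne\N$. By Proposition~\ref{prop:key}, $\N\subseteq\rho\tau\Log(\A_S)$. Hence, Theorem~\ref{thm:known}(4) gives $\tau\N\subseteq\tau\Log(\A_S)$ and
\[
\tau\N_S=\tau\N\cap\tau\Log(\A_S)=\tau\N.
\]
Taking the join with $\mgrz$ yields $\sigma\N_S=\sigma\N$.

(3). A modal companion of $\N_S$ would include $\tau\N_S$, and so would contain $\psi^t$ by (2). But $\psi\notin\N_S$.

(4). By Lemma~\ref{lem:values}, $n\in S$ iff the tame condition $u_{n+1}\wedge-u_n\wedge\gamma\ne0$ holds at $\bar g$ in $\X_S^+$. So Lemma~\ref{lem:tame} provides quantifier-free formulas $\Theta_n(\bar z)$, not depending on $S$, such that $S=\{n:\A_S\vDash\Theta_n(\bar g)\}$.

Fix $S'$ and suppose that $\N_S=\N_{S'}$. Then $\A_{S'}\in\Alg(\N)\vee\Var(\A_S)$. Since $\A_{S'}$ is s.i.\ and refutes $\psi$, it belongs to $\Var(\A_S)$. Apply Lemma~\ref{lem:universal} with $\A=\A_S$, $\CC=\A_{S'}$, and $y_i=\{t_i\}$. Both $\Theta_n$ and its negation are universal, so
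\[
S=\{n:\A_{S'}\vDash\Theta_n(\bar h)\}
\]
for some permutation $\bar h$ of a fixed four-element tuple in $\A_{S'}$. Thus, at most $24$ sets $S$ satisfy $\N_S=\N_{S'}$. As there are continuum many infinite and coinfinite sets, the result follows.

(5). A derivation of $\psi^t$ in $\tau\N_S$ uses the translations of only a finite set $\Gamma\subseteq\N_S$. Then $\psi^t\in\tau(\mipc+\Gamma)$ and $\psi\notin\mipc+\Gamma$, and we conclude as in (3).
\end{proof}

\section{Failure of Blok--Esakia for \texorpdfstring{$\mpipc$}{M+IPC}}\label{sec:amended}

We finally turn to the amended calculi of \cite{BBI23,BC25b}. These are $\mpipc=\mipc+\mathsf{cas}$ and $\mpgrz=\mgrz+\mathsf{cas}^t$, where
\[
\mathsf{cas}=\forall((p\to\forall p)\to\forall p)\to\forall p.
\]
Clearly $\sigma$ maps $\Lambda(\mpipc)$ into $\Lambda(\mpgrz)$. For a finite frame $\F$, we have $\Up(\F)\vDash\mathsf{cas}$ iff every $E$-class of $\F$ is an antichain \cite[Lem.~4.4]{BBI23}. Therefore,
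\[
\LL_k=\Log(\Up(\Y_k))\quad(k\in\mathbb N)\qquad\text{and}\qquad\LL_\infty=\bigcap_{k\in\mathbb N}\LL_k
\]
are extensions of $\mpipc$. We show that the absence of $b_k$ from $\Y_k$ is forgotten in the limit by the intuitionistic language, but not by the modal one.

\begin{lemma}\label{lem:limit}
$\Up(\Y_\omega)\vDash\LL_\infty$.
\end{lemma}

\begin{proof}
Let $Y$ and $Y_k$ be the underlying sets of $\Y_\omega$ and $\Y_k$. Define $f_k\colon\Up(\Y_\omega)\to\Up(\Y_k)$ by $f_k(U)=U\cap Y_k$. This is a bounded lattice homomorphism. We claim that, for fixed upsets $U,V$ and all sufficiently large $k$,
\[
f_k(U\to V)=f_k(U)\to f_k(V),\qquad f_k(\forall U)=\forall f_k(U),\qquad f_k(\exists U)=\exists f_k(U).
\]

For implication, let $W=U\setminus V$. Since $Y_k\setminus\{r\}$ is an upset of $\Y_\omega$, each of its points is in $\down W$ iff it is in $\down(W\cap Y_k)$. The same is true of $r$ provided $W$ is empty or meets $Y_k$, which is so for large $k$.

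If $U\supseteq Y\setminus\{r\}$, then both $U$ and $f_k(U)$ are fixed by $\forall$. Otherwise, let $n<\omega$ be the first level not included in $U$. For $k>n$, both $\forall U$ and $\forall f_k(U)$ are the union of the levels $m<n$.

For $\exists$, the case $U=Y$ is clear. If $U$ is finite, take $k$ greater than every level that $U$ meets. In the remaining case, $U$ is infinite and omits $r$. Being an upset, it contains $t_0$ and all the $a_n$. So $\exists U=Y\setminus\{r\}$ and $\exists f_k(U)=Y_k\setminus\{r\}$. This proves the claim.

Now let $\varphi\in\LL_\infty$ and let $\bar U$ be a tuple of upsets of $\Y_\omega$. By the claim and induction on subformulas, $f_k(\varphi(\bar U))=\varphi(f_k(\bar U))=Y_k$ for large $k$. Hence, $r\in\varphi(\bar U)$, and so $\varphi(\bar U)=Y$.
\end{proof}

\begin{lemma}\label{lem:chi}
Let $\chi=\psi^t\vee\bigvee_{i\le3}\Diamond\forall(\neg\neg q_i)^t$.
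\begin{enumerate}
\item $\chi\in\tau\LL_k$ for each $k\in\mathbb N$.
\item $\chi\notin\sigma\LL_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Consider the tame terms $s=z_0\vee z_1\vee z_2\vee z_3$ and $\ell_k=\bbox s\wedge-u_k$. By Lemma~\ref{lem:values}(3), the value of $\ell_k$ at $\bar g$ in $\Y_k^+$ is $\{a_k\}$. Every point above $a_k$ is below $t_0$, and $r\le a_k$. So the tame conditions
\begin{equation}\label{eq:three}
\ell_k\le\Box(-z_0)\qquad\text{and}\qquad s\vee\Diamond\ell_k=1
\end{equation}
hold at $\bar g$ in $\Y_k^+$.

Let $\B$ be an s.i.\ $\ms$-algebra validating $\tau\LL_k$. Fix a valuation in $\B$, and let $y_i$ be the value of $\Box p_i$. Then $\psi^t$ has the value $\psi(\bar y)$. If this is $1$, then so is the value of $\chi$. Otherwise, by Proposition~\ref{prop:transfer}, \eqref{eq:three} holds in $\B$ at some permutation $\bar h$ of $(\neg q_i(\bar y))_{i\le3}$. Evaluating at $\bar h$, we have $s=\psi(\bar y)$, and $\Box(-h_0)$ is the value of $(\neg\neg q_i)^t$ for some $i$. Since $\ell_k\in B_0$, the first condition of \eqref{eq:three} gives $\ell_k\le\forall\Box(-h_0)$. Thus, the value of $\chi$ is at least $s\vee\Diamond\ell_k=1$.

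(2). The algebra $\Y_\omega^+$ is an $\mgrz$-algebra, so it validates $\sigma\LL_\infty$ by Lemma~\ref{lem:limit}. Send each $p_i$ to $\{t_i\}$. Then $\psi^t$ fails at $r$. The value of $(\neg\neg q_i)^t$ is $\{t_0\}\cup\{a_n:n\in\mathbb N\}$ for $i=0$, and is $\{t_i\}$ for $i\ne0$. None of these sets includes a whole level of $\Y_\omega$, so each $\forall(\neg\neg q_i)^t$ has empty value. Consequently, $\chi$ fails at $r$.
\end{proof}

\begin{theorem}\label{thm:amended}
\hfill\begin{enumerate}
\item Neither $\tau$ nor $\sigma$ preserves countable meets, even of extensions of $\mpipc$.
\item $\rho\colon\Lambda(\mpgrz)\to\Lambda(\mpipc)$ is not one-to-one.
\item $\sigma\colon\Lambda(\mpipc)\to\Lambda(\mpgrz)$ is not onto.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). We have $\tau\LL\subseteq\sigma\LL$ for every $\LL$. So, by Lemma~\ref{lem:chi}, $\chi$ belongs to both $\bigcap_k\tau\LL_k$ and $\bigcap_k\sigma\LL_k$, but to neither $\tau\LL_\infty$ nor $\sigma\LL_\infty$.

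(2). Let $\M=\bigcap_k\sigma\LL_k$. By the proof of (1), $\mpgrz\subseteq\sigma\LL_\infty\subsetneq\M$. Since $\Y_k^+\vDash\sigma\LL_k$, we have $\rho\M\subseteq\LL_k$ for each $k$. Therefore,
\[
\LL_\infty\subseteq\rho\sigma\LL_\infty\subseteq\rho\M\subseteq\LL_\infty,
\]
and so $\rho\sigma\LL_\infty=\rho\M$.

(3). Let $\M$ be as in (2). If $\M=\sigma\LL$ for some $\LL$, then $\LL\subseteq\rho\M=\LL_\infty$, and hence $\M\subseteq\sigma\LL_\infty$, a contradiction.
\end{proof}

Our arguments leave the following questions unanswered.
\begin{itemize}
\item Are $\Lambda(\mpipc)$ and $\Lambda(\mpgrz)$ isomorphic by a map other than $\sigma$? The counting in Section~\ref{sec:lattices} does not apply, because by \cite{BC25b} the two logics have equivalent categories of finite frames.
\item Does every extension of $\mpipc$ have a modal companion? The proof of Proposition~\ref{prop:key} relies on the comparable points $c_n\le b_n$ lying in the same level.
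\item Is $\Lambda(\mipc)$ isomorphic to $\Lambda(\M)$ for some extension $\M$ of $\ms$? By Theorem~\ref{thm:main}, such an $\M$ cannot contain the Grzegorczyk axiom.
\end{itemize}

\end{document}
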